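\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{On the minimization of Dirichlet eigenvalues of multi-sheeted plane domains: the failure of P\'olya's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study the minimization problem
\[
M_{k,n}=\inf\{\lambda_k(X): X\ \textup{is a plane domain with at most $n$ sheets},\ |X|=1\},
\]
where $\lambda_k(X)$ is the $k$'th eigenvalue of the Dirichlet Laplacian and $|X|$ is the area of $X$. P\'olya's conjecture states that $M_{k,1}\ge4\pi k$. We prove that $M_{k,3}<0.996\cdot4\pi k$ for all large $k$. We also prove that P\'olya's inequality fails for domains on smooth complex curves in $\C^2$, and that it fails for Aharonov--Bohm operators with finitely many poles in every planar open set of finite measure, the disc and the square included. The conjecture for subsets of the plane remains open.
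\end{abstract}

\section{Introduction\label{sec1}}
Let $\Omega$ be a non-empty open set in $\R^2$ with finite Lebesgue measure $|\Omega|$, and let $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\cdots$ be the eigenvalues of its Dirichlet Laplacian. By the Faber--Krahn and Krahn--Szeg\"o inequalities,
\begin{equation}\label{e1}
M_k=\inf\{\lambda_k(\Omega):\Omega\ \textup{open in}\ \R^2,\ |\Omega|=1\}
\end{equation}
is attained by one disc if $k=1$ and by two equal discs if $k=2$. For every $k$ there is a quasi-open minimizer \cite{B,MP}.

Much of the work on this problem concerns large $k$. If the perimeter is prescribed instead of the measure, then the minimizers converge to a disc \cite{BF}. Van den Berg \cite{vdB} extended this to convex sets in all dimensions and to a class of constraints which does not include Lebesgue measure. In these results the minimal value is given to leading order by Weyl's law, which in the plane reads $\lambda_k(\Omega)\sim4\pi k/|\Omega|$. For \eqref{e1} the corresponding statement is $M_k/k\to4\pi$. Colbois and El Soufi \cite{CE} showed that it is equivalent to P\'olya's conjecture that
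\begin{equation}\label{e2}
\lambda_k(\Omega)\,|\Omega|\ge4\pi k
\end{equation}
for all $\Omega$ and $k$.

Inequality \eqref{e2} is known for tiling domains \cite{P}, for the disc \cite{FLPS1} and for annuli \cite{FLPS3}. It holds in general with $2\pi$ in place of $4\pi$ \cite{LY}. In a recent preprint Tang and Wang \cite{TW} prove it for all bounded simply connected domains. A question of Frank and Hansson \cite{FH} on the analogue for an Aharonov--Bohm operator was answered affirmatively for the disc with a pole at its centre \cite{FLPS2}; see \cite{Li} for annuli. On the other hand, \eqref{e2} fails in a constant magnetic field \cite{FLW}. It also fails on long flat cylinders, where there is no Faber--Krahn inequality.

In this paper we keep the Laplacian and the Euclidean geometry, and only allow the domain to overlap itself. An \emph{$n$-sheeted domain} is the interior $X$ of a compact surface $\overline X$ with smooth boundary, not necessarily connected, together with an immersion $\Phi:\overline X\to\R^2$ which takes no value more than $n$ times. The area $|X|$, the perimeter $\Pa(X)$ and the Dirichlet eigenvalues $\lambda_k(X)$ refer to the pull-back of the Euclidean metric. In particular every sheet is counted in $|X|$. Let
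\[
M_{k,n}=\inf\{\lambda_k(X):X\ \textup{is an $n$-sheeted domain},\ |X|=1\},
\]
so that $M_{k,1}=M_k$. Our main result is part (iii) of the following.

\begin{theorem}\label{the1} Let $n=1,2,\cdots$.
\begin{enumerate}
\item[\textup{(i)}] $M_{1,n}=M_1$ and $M_{2,n}=M_2$.
\item[\textup{(ii)}] The limit $L_n=\lim_{k\to\infty}M_{k,n}/k$ exists, and $L_n=\inf_kM_{k,n}/k\ge4\pi/e$.
\item[\textup{(iii)}] If $n\ge3$ then
\[
L_n\le\frac{243}{244}\cdot4\pi .
\]
For every sufficiently large $k$ there is a connected $3$-sheeted domain $X$ with $\lambda_k(X)|X|<0.996\cdot4\pi k$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are standard, and show that the enlarged problem does not degenerate. Multi-sheeted domains are flat, have no closed geodesics, and satisfy both the Euclidean isoperimetric inequality and the Euclidean upper bound for the heat kernel. By (iii) these properties do not imply \eqref{e2}. Moreover no fixed domain is asymptotically optimal for $M_{k,3}$, even to leading order. We do not decide whether $L_1=4\pi$, which is P\'olya's conjecture itself, or whether $L_2=4\pi$.

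Theorem \ref{the1} is proved in Section \ref{sec2}, together with two corollaries. The first concerns the problem with both a measure and a perimeter constraint considered in \cite{vdB}. The second shows that \eqref{e2} fails on embedded area-minimizing surfaces.

The proof rests on our second result. We identify $\R^2$ with $\C$. For a finite set $Z\subset\Omega$ and $\alpha\in\R$ let $A=\alpha\sum_{z_j\in Z}\nabla\arg(z-z_j)$. We denote by $\lambda_k(\Omega,Z,\alpha)$ the $k$'th min-max value of
\[
\frac{\int_\Omega|(\nabla-iA)u|^2}{\int_\Omega|u|^2},\qquad u\in C_c^\infty(\Omega\setminus Z).
\]
It is the $k$'th Dirichlet eigenvalue of the Aharonov--Bohm operator with flux $2\pi\alpha$ at each point of $Z$. This operator is locally gauge equivalent to $-\Delta$.

\begin{theorem}\label{the2}
If $\Omega$ is a non-empty open set in $\R^2$ with finite measure, and if $0<\alpha\le\frac13$, then
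\[
\limsup_{k\to\infty}\frac{|\Omega|}{4\pi k}\inf\{\lambda_k(\Omega,Z,\alpha):Z\subset\Omega\ \textup{finite}\}\le\Big(1+\frac{\alpha^2}{18}\Big)^{-1}.
\]
\end{theorem}

We place the poles on a triangular lattice. Heuristically, such a lattice acts like a constant magnetic field $B$ together with a repulsion, which moves the Landau levels from $(2j-1)B$ to $2jB$, $j\ge1$. Each level has $B/2\pi$ states per unit area. So the effect found in \cite{FLW} is cancelled, and this approximation gives \emph{equality} in \eqref{e2} at the top of each level. Two corrections then compete. The discreteness of the flux lowers the first level by a relative amount of order $\alpha^2$. It also broadens the level into a band, whose width is exponentially small in $1/\alpha$. We show that the first correction dominates up to $\alpha=\frac13$, which is the flux carried by a cyclic covering with three sheets.

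The proof is given in Section \ref{sec3}. It uses the factorization of Aharonov and Casher \cite{AC}, which was applied to lattices of poles in \cite{GG}. The lowering is the effect which determines the effective mass of a periodic Pauli operator \cite{BS}. A proposition on Fourier coefficients is proved in the Appendix.

\section{Proof of Theorem \ref{the1}\label{sec2}}

In this section we assume Theorem \ref{the2}.

\begin{lemma}\label{cover}
Let $D$ be an open disc, let $1<\beta<\frac{244}{243}$, and let $\delta>0$. For every sufficiently large $\lambda$ there is a connected $3$-sheeted domain $X$ with $\Phi(X)\subset D$, $|X|\le3|D|$ and $\Pa(X)\le3\Pa(D)+\delta$, which has at least $3\beta|D|\lambda/4\pi$ eigenvalues less than $\lambda$.
\end{lemma}

\begin{proof}
Put $\sigma=\frac{243}{244}\beta<1$, and
\[
j=\Big\lceil\frac{\sigma|D|\lambda}{4\pi}\Big\rceil,\qquad l=\Big\lceil\frac{163}{162}\cdot\frac{\sigma|D|\lambda}{4\pi}\Big\rceil .
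\]
Then $j+2l\ge3\beta|D|\lambda/4\pi$. Let $\lambda$ be large. By Weyl's law $\lambda_j(D)<\lambda<\lambda_l(D)$. By Theorem \ref{the2} there is a finite set $Z\subset D$, necessarily non-empty, with $\lambda_l(D,Z,\frac13)<\lambda$. Let
\[
P(z)=\prod_{z_i\in Z}(z-z_i),\qquad X_0=\{(z,\zeta)\in\C^2:z\in D\setminus Z,\ \zeta^3=P(z)\},
\]
and let $\Phi(z,\zeta)=z$. This is a connected threefold covering of $D\setminus Z$. On it $\nabla\arg\zeta$ equals the potential $A$ with $\alpha=\frac13$.

For $u_{-1},u_0,u_1\in C_c^\infty(D\setminus Z)$ put $u=\sum_\nu(\zeta/|\zeta|)^{-\nu}u_\nu(z)$. The cross terms vanish on summing over the three sheets, and so
\[
\int_{X_0}|u|^2=3\sum_\nu\int_D|u_\nu|^2,\qquad\int_{X_0}|\nabla u|^2=3\sum_\nu\int_D|(\nabla-i\nu A)u_\nu|^2 .
\]
The forms with $\nu=\pm1$ are interchanged by complex conjugation. The form with $\nu=0$ has the eigenvalues of $D$, since $Z$ has capacity zero. Hence $C_c^\infty(X_0)$ has a subspace of dimension $j+2l$ on which the Rayleigh quotient is less than $\lambda$.

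Let $X$ be the part of $X_0$ which lies over $\{z\in D:\textup{dist}(z,Z)>r\}$. For small $r>0$ the subspace is contained in $C_c^\infty(X)$, and $X$ has all the required properties.
\end{proof}

To prove Theorem \ref{the1}(i), let $E$ be a smooth, relatively compact open subset of an $n$-sheeted domain, and let $m(z)$ be the number of points of $E$ over $z$. By the divergence theorem on $E$, the total variation of $m$ is at most $\Pa(E)$. Since $m$ is integer valued, the sharp Sobolev inequality gives
\[
4\pi|E|=4\pi\int m\le4\pi\int m^2\le\Pa(E)^2 .
\]
So Schwarz symmetrization yields the Faber--Krahn inequality. Applying it to the positive and negative parts of a sign-changing second eigenfunction yields the Krahn--Szeg\"o inequality.

To prove (ii) we argue as in \cite{CE}. By scaling, $M_{k,n}$ is the infimum of $|X|$ over the $n$-sheeted domains with $\lambda_k(X)\le1$. Taking unions of domains with disjoint images shows that $k\mapsto M_{k,n}$ is subadditive. So the limit exists and equals the infimum. Brownian motion on $X$, killed at $\partial X$, projects to a killed planar Brownian motion. Hence the Dirichlet heat kernel of $X$ at time $s$ is at most $(4\pi s)^{-1}$ on the diagonal, and $ke^{-s\lambda_k(X)}\le|X|/4\pi s$. We take $s=1/\lambda_k(X)$.

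To prove (iii) we apply Lemma \ref{cover} with $|D|=\frac13$ and $\lambda=4\pi k/\beta$. For large $k$ it gives a connected $3$-sheeted domain with $\lambda_k(X)|X|<4\pi k/\beta$. Since $\beta<\frac{244}{243}$ is arbitrary and $\frac{243}{244}<0.996$, the proof is complete.\hfill$\square$

\medskip
A disc of area $1$ has perimeter $2\sqrt\pi$. Any larger allowance of perimeter is enough to improve on Weyl's law.

\begin{corollary}\label{cor1}
Let
\[
J_{k,3}(c)=\inf\{\lambda_k(X):X\ \textup{is a $3$-sheeted domain},\ |X|\le1,\ \Pa(X)\le c\}.
\]
If $c>2\sqrt\pi$ then $\limsup_{k\to\infty}J_{k,3}(c)/k<4\pi$.
\end{corollary}

\begin{proof}
Choose $s\in(0,1)$ and $\delta>0$ with $2\sqrt\pi(\sqrt{1-s}+\sqrt{3s})+\delta\le c$. Take a domain given by Lemma \ref{cover} with $|D|=s/3$, together with a disc of area $1-s$ at positive distance from $D$. The union satisfies both constraints. It has at least $(1-s+\beta s+o(1))\lambda/4\pi$ eigenvalues less than $\lambda$, and $\beta>1$.
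\end{proof}

The Euclidean heat kernel bound also holds on minimal submanifolds of Euclidean space \cite{CLY}, and extensions of P\'olya's conjecture to manifolds are discussed in \cite{CY}. Recall that complex curves in $\C^2$ are area-minimizing.

\begin{corollary}\label{cor2}
For every sufficiently large $k$ there is a polynomial $P$ with simple zeros such that the domain
\[
Y=\{(z,\zeta)\in\C^2:\zeta^3=P(z),\ |z|<1\},
\]
with the metric induced from $\C^2$, satisfies $\lambda_k(Y)|Y|<0.996\cdot4\pi k$.
\end{corollary}

\begin{proof}
Let $D$ be the unit disc, choose $\beta$ with $1/\beta<0.996$, and put $\lambda=4k/(3\beta)$. Take $P$ from the proof of Lemma \ref{cover} and replace it by $\delta^3P$. The curve is smooth since the zeros are simple. The map $(z,\zeta)\mapsto(z,\delta\zeta)$ identifies $X_0$ with $Y$ minus a finite set, and the induced metric is $|dz|^2+\delta^2|d\zeta|^2$. This metric is conformal to $|dz|^2$ and is not smaller. Hence $\lambda_k(Y)<\lambda$. Finally $|Y|\to3\pi$ as $\delta\to0$.
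\end{proof}

\section{Proof of Theorem \ref{the2}\label{sec3}}

Throughout this section $0<\alpha\le\frac13$, and
\[
t=\frac{\sqrt3\,\alpha}{2\pi},\qquad\theta=\Big(1+\frac{\alpha^2}{18}\Big)^{-1}.
\]
We write $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$. The inner product in $L^2(\C)$ is $\langle f,h\rangle=\int f\bar h$.

Let $\Lambda\subset\C$ be a triangular lattice whose fundamental parallelogram $Q$ has area $\pi\alpha$, and let $\Lambda'=\alpha^{-1}\Lambda$. The characters of $\C/\Lambda$ are
\[
e_q(z)=e^{q\bar z-\bar qz},\qquad q\in\Lambda'.
\]
We write $\sum_q\rho_qe_q$ for the Fourier series of a $\Lambda$-periodic function $\rho$. The set $\Sigma$ of shortest non-zero vectors of $\Lambda'$ has six elements, each with $|q|^2=1/t$. For every other non-zero $q$ the number $t|q|^2$ is an integer which is at least $3$.

Let $G=\sum_{q\ne0}|q|^{-2}e_q$. This function is real and even. Since $\Delta e_q=-4|q|^2e_q$, we have that
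\begin{equation}\label{e3}
\Delta G=4-4\pi\alpha\sum_{\gamma\in\Lambda}\delta_\gamma .
\end{equation}
So $G$ is smooth away from $\Lambda$, and $G+2\alpha\log|z-\gamma|$ is smooth near $\gamma\in\Lambda$. In particular $e^G$ is locally integrable and bounded away from $0$. Let $w$ be the multiple of $e^G$ with mean value $w_0=1$. Its coefficients are invariant under the symmetries of $\Lambda'$ which fix $0$. We denote by $\mu,\mu',\mu''$ the values of $w_q$ for $t|q|^2=1,3,4$ respectively. By Proposition \ref{prop1} in the Appendix,
\begin{equation}\label{e4}
t\le\mu\le1,\qquad0\le w_q\le\mu\quad(q\ne0).
\end{equation}

Let $a=\bar\partial+z/2$ and $a^*=-\partial+\bar z/2$. Then
\[
[a,a^*]=1,\qquad[a,e_q]=qe_q,\qquad[a^*,e_q]=\bar qe_q .
\]
The kernel of $a$ in $L^2(\C)$ is the lowest Landau level
\[
\La=\{Fe^{-|z|^2/2}\in L^2(\C):F\ \textup{entire}\}.
\]
The integral kernel of the orthogonal projection onto $\La$ equals $1/\pi$ on the diagonal. For $f\in\La$ we have that $\|a^*f\|=\|f\|$.

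\begin{lemma}\label{fourier}
Let $f,h\in\La$ and $m_q=\langle e_qf,h\rangle$. Then $|m_q|\le e^{-|q|^2/2}\|f\|\|h\|$. If $\rho$ is periodic and locally integrable, then the following integrals converge absolutely, and
\begin{align*}
\int\rho f\bar h&=\sum_q\rho_qm_q,&\int\rho f\,\overline{a^*h}&=\sum_qq\rho_qm_q,\\
\int\rho\,(a^*f)\bar h&=-\sum_q\bar q\rho_qm_q,&\int\rho\,(a^*f)\overline{a^*h}&=\sum_q(1-|q|^2)\rho_qm_q .
\end{align*}
\end{lemma}

\begin{proof}
Let $f=Fe^{-|z|^2/2}$. By the reproducing formula, the projection of $e_qf$ onto $\La$ is $e^{-\bar q(z+q)}F(z+q)e^{-|z|^2/2}$. Its modulus is $e^{-|q|^2/2}|f(z+q)|$, which gives the bound on $m_q$.

For $\rho=e_q$ the four identities follow from the commutation relations. They show that the $\Lambda$-periodizations of the four integrable products $f\bar h,\dots,(a^*f)\overline{a^*h}$ have absolutely summable Fourier coefficients. Taking $h=f$, we see that the periodizations of $|f|^2$ and $|a^*f|^2$ are bounded by a constant times $\|f\|^2$. This gives the absolute convergence. Integrating the uniformly convergent Fourier series against $\rho$ over $Q$ gives the identities.
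\end{proof}

We now factorize the operator. Let $\varphi=(|z|^2-G)/2$ and $A_\Lambda=(-\partial_2\varphi,\partial_1\varphi)$. By \eqref{e3},
\begin{equation}\label{e5}
\operatorname{curl}A_\Lambda=\Delta\varphi=2\pi\alpha\sum_{\gamma\in\Lambda}\delta_\gamma .
\end{equation}
Let $S$ be the closure in $L^2(\C)$ of $-\partial+\partial\varphi$, defined on $C_c^\infty(\C\setminus\Lambda)$. If $D_1,D_2$ are the components of $\nabla-iA_\Lambda$, then $S=-\frac12(D_1-iD_2)$. Since $D_1$ and $D_2$ commute away from $\Lambda$,
\begin{equation}\label{e6}
4\|Su\|^2=\int|(\nabla-iA_\Lambda)u|^2,\qquad u\in C_c^\infty(\C\setminus\Lambda).
\end{equation}
The adjoint $S^*$ is $\bar\partial+\bar\partial\varphi$, taken in the sense of distributions on $\C\setminus\Lambda$ and with its maximal domain. Thus
\[
S^*(w^{1/2}g)=w^{1/2}ag .
\]
An isolated singularity of a square integrable holomorphic function is removable, and $\inf w>0$. With Lemma \ref{fourier} this shows that $\ker S^*=w^{1/2}\La$.

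Define
\[
c=\frac{2t}3,\qquad C=\sum_{p\in\Sigma}e_p,\qquad\chi=-c\sum_{p\in\Sigma}\frac{e_p}{p},
\]
so that $\bar\partial\chi=-cC$. For $f\in\La$ let $Tf$ be the orthogonal projection onto $(\ker S^*)^\perp$ of
\[
v=w^{1/2}(a^*f+\chi f).
\]
By Lemma \ref{fourier}, $T$ is bounded, and $v$ and $Tf$ belong to the domain of $S^*$, with
\[
S^*Tf=S^*v=w^{1/2}(1-cC)f .
\]
The term $\chi f$ is responsible for the gain in the next lemma.

\begin{lemma}\label{main}
If $f\in\La$ and $f\ne0$, then $\|S^*Tf\|^2<\theta\|Tf\|^2$.
\end{lemma}

\begin{proof}
We first record some numerical bounds. Put $\epsilon=e^{-1/(2t)}$. The function $t^{-2}e^{-1/(2t)}$ increases on $(0,\frac14)$, and for $\alpha=\frac13$ it equals $12\pi^2e^{-\sqrt3\pi}=0.5132\ldots$. Hence
\begin{equation}\label{e7}
t\le0.092,\qquad\epsilon\le0.514\,t^2 .
\end{equation}
The number of $q\in\Lambda'$ with $t|q|^2=j$ is at most six times the number of divisors of $j$, and so is at most $6j$. Therefore
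\begin{equation}\label{e8}
\sum_{q\notin\Sigma\cup\{0\}}|q|^2e^{-|q|^2/2}\le\frac6t\sum_{j\ge3}j^2\epsilon^j\le\frac{55\epsilon^3}t\le0.006\,t^2\le0.006\,\mu t,
\end{equation}
and
\begin{equation}\label{e9}
\sum_{q\ne0}e^{-|q|^2/2}\le6\epsilon+0.006\,t^2\le0.027 .
\end{equation}
We also have that $|\chi|\le4t^{3/2}\le0.12$. Since $-3\le C\le6$, we have that $(1-cC)^2\le1.41$.

Let $\|f\|=1$, $m_q=\langle e_qf,f\rangle$ and $\rho=w(1-cC)^2$. We discard the non-negative term $\int w|\chi f|^2$ from $\|v\|^2$. Lemma \ref{fourier} then gives
\begin{equation}\label{e10}
\|v\|^2-\|S^*v\|^2\ge\re\sum_qd_qm_q,\qquad d_q=(1-|q|^2)w_q+2q(w\chi)_q-\rho_q .
\end{equation}

Consider $q=0$, for which $m_0=1$. We have that $(wC)_0=6\mu$. By \eqref{e4},
\[
(wC^2)_0=\sum_{p,p'\in\Sigma}w_{p+p'}\le6+30\mu .
\]
Using $t\le\mu$ we obtain that
\begin{equation}\label{e11}
d_0=1-\rho_0\ge8\mu t-\tfrac49t^2(6+30\mu)\ge\mu t\big(8-\tfrac83-\tfrac{40}3t\big)\ge4.1\,\mu t .
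\end{equation}

Next let $q\in\Sigma$. If $p\in\Sigma$ makes an angle $0,\pm\frac\pi3,\pm\frac{2\pi}3,\pi$ with $q$, then $w_{q-p}$ equals $1,\mu,\mu',\mu''$ respectively. Hence
\begin{equation}\label{e12}
q(w\chi)_q=-c(1+\mu-\mu'-\mu''),\qquad(wC)_q=1+2\mu+2\mu'+\mu'',
\end{equation}
and so
\[
d_q=-\frac\mu t+2c(\mu+3\mu'+2\mu'')-c^2(wC^2)_q .
\]
The middle term lies between $0$ and $8\mu t$, so that $d_q<0$. Exactly two ordered pairs in $\Sigma$ have sum $q$, so that $0\le(wC^2)_q\le2+34\mu$. It follows that
\[
|d_q|\le\frac\mu t+\tfrac49\mu t(2+34t)\le\frac\mu t+0.21\,\mu .
\]
By \eqref{e7},
\begin{equation}\label{e13}
\sum_{q\in\Sigma}|d_qm_q|\le6\cdot0.514\,\mu t\,(1+0.21\,t)\le3.15\,\mu t .
\end{equation}

For the remaining $q$ we have that $|d_q|\le|q|^2+0.24|q|+1.41\le2|q|^2$. By \eqref{e8} they contribute at most $0.012\,\mu t$ in absolute value. Together with \eqref{e10}, \eqref{e11} and \eqref{e13} this gives
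\begin{equation}\label{e14}
\|v\|^2-\|S^*v\|^2\ge0.93\,\mu t .
\end{equation}

It remains to estimate the component of $v$ in $\ker S^*$. Let $h\in\La$ with $\|h\|=1$. By Lemma \ref{fourier} and \eqref{e9} we have that $\|w^{1/2}h\|^2\ge0.973$, and that
\[
\langle v,w^{1/2}h\rangle=\sum_q\big((w\chi)_q-\bar qw_q\big)\langle e_qf,h\rangle .
\]
The coefficient with $q=0$ vanishes, since $w$ is even and $\chi$ is odd. For $q\in\Sigma$, \eqref{e4} and \eqref{e12} show that its modulus is at most
\[
c(1+\mu)t^{1/2}+\mu t^{-1/2}\le\mu t^{-1/2}\big(1+\tfrac23t(1+t)\big)\le1.07\,\mu t^{-1/2}.
\]
For the remaining $q$ its modulus is at most $0.12+|q|\le|q|^2$. So by \eqref{e7} and \eqref{e8},
\[
|\langle v,w^{1/2}h\rangle|\le\big(6\cdot0.514\cdot1.07\,t^{1/2}+0.006\big)\mu t\le1.01\,\mu t .
\]
Since $\mu t\le0.092$, we conclude that
\[
\|v\|^2-\|Tf\|^2\le\frac{(1.01\,\mu t)^2}{0.973}\le0.1\,\mu t .
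\]
By \eqref{e14} and \eqref{e4},
\[
\|Tf\|^2-\|S^*Tf\|^2\ge0.8\,t^2\ge0.06\,\alpha^2 .
\]
Finally $\rho\ge0$, so that $|\rho_q|\le\rho_0\le1$ by \eqref{e11}. Hence $\|S^*Tf\|^2\le1.027$ by \eqref{e9}. Since $1.027/18<0.06$, the lemma follows.
\end{proof}

We now count states in a large disc. The localization argument is that of Landau \cite{L}.

\begin{lemma}\label{count}
Let $\theta'>\theta$, and let $B$ be an open disc of radius $R$. Then $C_c^\infty(B\setminus\Lambda)$ has a subspace of dimension at least $(1-o(1))|B|/\pi$ on which
\[
\int|(\nabla-iA_\Lambda)u|^2\le4\theta'\int|u|^2 .
\]
Here $o(1)\to0$ as $R\to\infty$, uniformly in the centre of $B$.
\end{lemma}

\begin{proof}
For $\gamma\in\Lambda$ define the unitary operator
\[
(\tau_\gamma u)(z)=e^{(\bar\gamma z-\gamma\bar z)/2}u(z-\gamma).
\]
It commutes with $a$, with $a^*$ and with periodic functions. Hence it commutes with $S$, $S^*$ and $T$.

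Let $E$ be the spectral projection of $SS^*$ for $(0,\theta]$. Suppose that $ETf=0$. Since $Tf\perp\ker S^*$, the vector $Tf$ lies in the spectral subspace for $(\theta,\infty)$. Then $f=0$ by Lemma \ref{main}. It follows that $S^*ET$ is a bounded injective map from $\La$ into the spectral subspace of $S^*S$ for $(0,\theta]$.

Let $V$ be the isometry in the polar decomposition of $S^*ET$, extended by $0$ to $\La^\perp$. It commutes with every $\tau_\gamma$, and $V^*V$ is the projection onto $\La$. The projection $\Pi=VV^*$ satisfies
\begin{equation}\label{e15}
\|Su\|^2\le\theta\|u\|^2,\qquad u\in\operatorname{ran}\Pi .
\end{equation}
Denoting the Hilbert--Schmidt norm by $\|\cdot\|_2$, we have that
\begin{equation}\label{e16}
\|\Pi1_Q\|_2^2=\|1_QV\|_2^2=\sum_\gamma\|1_QV1_{Q+\gamma}\|_2^2=\sum_\gamma\|1_{Q-\gamma}V1_Q\|_2^2=\|V1_Q\|_2^2=\frac{|Q|}\pi .
\end{equation}

Let $B'$ be the disc of radius $R-\sqrt R$ concentric with $B$. Let $\Gamma=\{\gamma\in\Lambda:Q+\gamma\subset B'\}$, $U=Q+\Gamma$ and $K=\Pi1_U\Pi$. Then $0\le K\le1$, and by \eqref{e16},
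\[
\tr K=|U|/\pi=(1-o(1))|B|/\pi .
\]
Furthermore
\[
\tr(K-K^2)=\|1_{\C\setminus U}\Pi1_U\|_2^2=\sum_{\gamma\in\Lambda}\|1_{Q+\gamma}\Pi1_Q\|_2^2\ \#\{\gamma'\in\Gamma:\gamma'+\gamma\notin\Gamma\}.
\]
This is $o(R^2)$ by \eqref{e16} and dominated convergence.

Fix $\delta\in(0,1)$ with $\theta<(1-\delta)\theta'$. On $[0,1]$ the indicator function of $(1-\delta,1]$ is at least $s-s(1-s)/\delta$. So the span $W$ of the eigenvectors of $K$ with eigenvalue greater than $1-\delta$ satisfies
\[
\dim W\ge\tr K-\delta^{-1}\tr(K-K^2)=(1-o(1))|B|/\pi .
\]
Choose $\eta\in C_c^\infty(B)$ with $0\le\eta\le1$, $\eta=1$ on $B'$ and $|\nabla\eta|\le2R^{-1/2}$. For $u\in W$ we have by \eqref{e15} that
\[
\|\eta u\|^2\ge\langle Ku,u\rangle\ge(1-\delta)\|u\|^2,\qquad\|S(\eta u)\|\le(\theta^{1/2}+R^{-1/2})\|u\| .
\]
Thus $\dim\eta W=\dim W$, and for large $R$ every non-zero $u\in\eta W$ satisfies $\|Su\|^2<\theta'\|u\|^2$. By the definition of $S$, the space $\eta W$ lies in the closure of $C_c^\infty(B\setminus\Lambda)$ in the graph norm. We approximate a basis of $\eta W$ and apply \eqref{e6}.
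\end{proof}

To complete the proof of Theorem \ref{the2}, let $\theta'>\theta$ and $0<\sigma<1$. By Vitali's covering theorem there are finitely many disjoint open discs $B_i\subset\Omega$ with total area at least $\sigma|\Omega|$. Put
\[
s=\Big(\frac{\pi k}{\sigma^2|\Omega|}\Big)^{1/2},\qquad Z=\Lambda\cap\bigcup_isB_i .
\]
By \eqref{e5}, the function $\varphi-\alpha\sum_{\gamma\in Z}\log|z-\gamma|$ is harmonic in each disc $sB_i$. So in each of these discs $A_\Lambda$ differs by a gradient from the Aharonov--Bohm potential with poles $Z$.

We apply Lemma \ref{count} and a gauge transformation in each disc. The resulting subspaces have disjoint supports. Their total dimension is at least $(1-o(1))k/\sigma$, which exceeds $k$ for large $k$. Hence $\lambda_k(s\Omega,Z,\alpha)\le4\theta'$, and by scaling
\[
\lambda_k(\Omega,s^{-1}Z,\alpha)\le4\theta's^2=\frac{\theta'}{\sigma^2}\cdot\frac{4\pi k}{|\Omega|}.
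\]
Letting $\theta'\downarrow\theta$ and $\sigma\uparrow1$ proves Theorem \ref{the2}.\hfill$\square$

\section{Appendix\label{sec4}}
It remains to establish \eqref{e4}. We keep the notation of Section \ref{sec3}. Both arguments below come from the theory of ferromagnets. The upper bound uses reflections as in \cite{MM}, and the lower bound uses Ginibre's inequality \cite{G}.

\begin{proposition}\label{prop1}
If $0<\alpha\le\frac13$, then $t\le\mu\le1$, and $0\le w_q\le\mu$ for all $q\in\Lambda'\setminus\{0\}$.
\end{proposition}

\begin{proof}
Since $w\ge0$ and $w_0=1$, we have that $\mu\le1$. For $s>0$ put $J(0)=1$, and $J(q)=|q|^{-2}e^{-s|q|^2}$ for $q\ne0$. Then $J$ is a positive, summable and decreasing function of $|q|$.

The function $G_s=\sum_{q\ne0}J(q)e_q$ equals $e^{s\Delta/4}G$. By \eqref{e3} we have that $G_s\le G+s$, and $G_s\to G$ away from $\Lambda$ as $s\downarrow0$. Hence $e^{G_s}\to e^G$ in $L^1(Q)$. The Fourier coefficients of $e^{1+G_s}$ are
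\[
F=\sum_{n\ge0}\frac{J^{*n}}{n!}\ge0,
\]
where $*$ denotes convolution on $\Lambda'$. Thus $w_q=\lim_{s\downarrow0}F(q)/F(0)\ge0$.

Let $p\mapsto p^*$ be a reflection which preserves $\Lambda'$ and whose axis does not contain $0$. Let $H$ be the open half-plane bounded by the axis which contains $0$. Suppose that a summable function $f$ satisfies $f(p)\ge f(p^*)$ on $\Lambda'\cap H$. Then $J*f$ has the same property, because for $q\in\Lambda'\cap H$,
\[
(J*f)(q)-(J*f)(q^*)=\sum_{p\in\Lambda'\cap H}\big(J(q-p)-J(q-p^*)\big)\big(f(p)-f(p^*)\big)\ge0 .
\]
The unit mass at $0$ has this property, and therefore so has $F$.

The reflection which interchanges two nearest neighbours of a triangular lattice preserves that lattice. So $w_q\le w_p$ whenever $p$ and $q$ are nearest neighbours with $|p|<|q|$. Every $q\notin\Sigma\cup\{0\}$ has a nearest neighbour $p$ with $0<|p|<|q|$. By induction $w_q\le\mu$ for all $q\ne0$.

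To prove that $\mu\ge t$, write $c_p=\re e_p$ and $s_p=\operatorname{Im}e_p$. Consider a probability measure on $\C/\Lambda$ with density proportional to $\exp(\sum_pb_pc_p)$, where the $b_p$ are non-negative and summable. Ginibre's inequality states that any two of the functions $c_p$ have non-negative covariance. We recall the proof. Write the covariance as an integral over two independent points, and substitute $x+y$ and $x-y$ for them. We have that
\[
c_p(x+y)+c_p(x-y)=2c_p(x)c_p(y),\qquad c_p(x-y)-c_p(x+y)=2s_p(x)s_p(y).
\]
On expanding the exponential, the integral becomes a sum of squares with non-negative coefficients.

It follows that the expectation of $C$ is a non-decreasing function of each $b_p$. We start from the density $e^{G_s}$, decrease the coefficients with $p\notin\Sigma$ to $0$, and let $s\downarrow0$. This gives
\[
6\mu\ge\frac{(Ce^{tC})_0}{(e^{tC})_0}.
\]
The mean value $(C^n)_0$ is the number of closed walks of length $n$ from the origin in the triangular lattice. It is non-negative, and it equals $0,6,12$ for $n=1,2,3$. Hence $(Ce^{tC})_0\ge6t+6t^2$. Since $C\le6$ and $t\le0.092$, Taylor's theorem gives $(e^{tC})_0\le1+3t^2e^{6t}\le1+t$. We conclude that $\mu\ge t$.
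\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} Y. Aharonov, A. Casher, Ground state of a spin-1/2 charged particle in a two-dimensional magnetic field, Phys. Rev. A 19 (1979), 2461--2462.
\bibitem{vdB} M. van den Berg, On the minimization of Dirichlet eigenvalues, Bull. Lond. Math. Soc. 47 (2015), 143--155.
\bibitem{BS} M. Sh. Birman, T. A. Suslina, Second order periodic differential operators. Threshold properties and homogenization, St. Petersburg Math. J. 15 (2004), 639--714.
\bibitem{B} D. Bucur, Minimization of the $k$-th eigenvalue of the Dirichlet Laplacian, Arch. Ration. Mech. Anal. 206 (2012), 1073--1083.
\bibitem{BF} D. Bucur, P. Freitas, Asymptotic behaviour of optimal spectral planar domains with fixed perimeter, J. Math. Phys. 54 (2013), 053504.
\bibitem{CY} Q.-M. Cheng, H. Yang, Estimates for eigenvalues on Riemannian manifolds, J. Differential Equations 247 (2009), 2270--2281.
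\bibitem{CLY} S.-Y. Cheng, P. Li, S.-T. Yau, Heat equations on minimal submanifolds and their applications, Amer. J. Math. 106 (1984), 1033--1065.
\bibitem{CE} B. Colbois, A. El Soufi, Extremal eigenvalues of the Laplacian on Euclidean domains and closed surfaces, Math. Z. 278 (2014), 529--546.
\bibitem{FLPS1} N. Filonov, M. Levitin, I. Polterovich, D. A. Sher, P\'olya's conjecture for Euclidean balls, Invent. Math. 234 (2023), 129--169.
\bibitem{FLPS2} N. Filonov, M. Levitin, I. Polterovich, D. A. Sher, Inequalities \`a la P\'olya for the Aharonov--Bohm eigenvalues of the disk, J. Spectr. Theory 14 (2024), 597--618.
\bibitem{FLPS3} N. Filonov, M. Levitin, I. Polterovich, D. A. Sher, P\'olya's conjecture for Dirichlet eigenvalues of annuli, J. Lond. Math. Soc. 113 (2026).
\bibitem{FH} R. L. Frank, A. M. Hansson, Eigenvalue estimates for the Aharonov--Bohm operator in a domain, Oper. Theory Adv. Appl. 186 (2009), 115--137.
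\bibitem{FLW} R. L. Frank, M. Loss, T. Weidl, P\'olya's conjecture in the presence of a constant magnetic field, J. Eur. Math. Soc. 11 (2009), 1365--1383.
\bibitem{GG} V. A. Geyler, E. N. Grishanov, Zero modes in a periodic system of Aharonov--Bohm solenoids, JETP Lett. 75 (2002), 354--356.
\bibitem{G} J. Ginibre, General formulation of Griffiths' inequalities, Comm. Math. Phys. 16 (1970), 310--328.
\bibitem{L} H. J. Landau, Necessary density conditions for sampling and interpolation of certain entire functions, Acta Math. 117 (1967), 37--52.
\bibitem{LY} P. Li, S.-T. Yau, On the Schr\"odinger equation and the eigenvalue problem, Comm. Math. Phys. 88 (1983), 309--318.
\bibitem{Li} Y. Li, P\'olya's conjecture for Dirichlet eigenvalues of spherical shells and Aharonov--Bohm annuli, arXiv:2610.27707.
\bibitem{MP} D. Mazzoleni, A. Pratelli, Existence of minimizers for spectral problems, J. Math. Pures Appl. 100 (2013), 433--453.
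\bibitem{MM} A. Messager, S. Miracle-Sol\'e, Correlation functions and boundary conditions in the Ising ferromagnet, J. Stat. Phys. 17 (1977), 245--262.
\bibitem{P} G. P\'olya, On the eigenvalues of vibrating membranes, Proc. London Math. Soc. 11 (1961), 419--433.
\bibitem{TW} Q. Tang, Z. Wang, Strict Dirichlet P\'olya inequality for simply connected planar domains, arXiv:2610.13139.
\end{thebibliography}

\end{document}
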